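# Multiplications on truncated Real Brown–Peterson spectra and their norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $\mathbb E_3$-$MU$-algebra form of $BP\langle n\rangle$ at the prime 2 lifts to an $\mathbb E_{1+2\sigma}$-$MU_{\mathbb R}$-algebra form of $BP_{\mathbb R}\langle n\rangle$, uniquely up to equivalence. This confirms a prediction of Hahn and Wilson. We also determine exactly which subspaces of indecomposables can be killed with this much structure. As consequences, the Real Johnson–Wilson theories $ER(n)$ have forms that are homotopy commutative $\mathbb E_1$-rings, and the Hill–Hopkins–Ravenel theories $BP^{((G))}\langle m\rangle$ have $\mathbb E_1$ forms of the expected height.

## 1. Introduction

All spectra are 2-local, and $\mathbb Z$ means $\mathbb Z_{(2)}$. Let $\sigma$ be the sign representation of $C_2$, and put
$$\rho=1+\sigma,\qquad V=1+2\sigma .$$
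We write $X^e$ for the underlying spectrum of a $C_2$-spectrum $X$.

### Previous results

Basu–Das [BD, Theorem A] and Quinn–Zhu [QZ2, Theorem A], following Hahn–Shi [HS], construct $\mathbb E_\sigma$-algebra structures on quotients of $MU_{\mathbb R}$. Such a structure gives no equivariant product $A\otimes A\to A$, so it does not make the fixed points a ring. For general quotients it cannot be improved [QZ2, Remark B].

More is expected of the quotients used in chromatic homotopy theory.

- $BP_{\mathbb R}$ is an $\mathbb E_{2\rho}$-ring [QZ1, QZ3], and $BP_{\mathbb R}\langle n\rangle$ has commutative forms for $n\le2$ [HM].
- Hahn and Wilson constructed $\mathbb E_3$-$MU$-algebra forms of $BP\langle n\rangle$. They predicted an $\mathbb E_V$-$MU_{\mathbb R}$-algebra structure on $BP_{\mathbb R}\langle n\rangle$, noting that its fixed points were not even known to be homotopy associative [HW, Remark 1.0.14].
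- Real Johnson–Wilson theory is associative and commutative up to phantom maps [KLW].
- The existence of ring structures on $BP^{((G))}\langle m\rangle$ is recorded as open in [BHLSZ] and [CH]. The fixed points of these spectra are the connective higher real $K$-theories.

### Results

Call a connective, strongly even (§2) $C_2$-$\mathbb E_\infty$-ring $R$ a **good base** if:

1. $R_*=\pi_*R^e$ is polynomial over $\mathbb Z$ on generators of positive even degree, finitely many in each degree;
2. $H(R)=\pi_*\mathrm{THH}(\mathbb Z/R^e;\mathbb F_2)$ has no nonzero nilpotent elements.

All tensor powers of $MU_{\mathbb R}$ are good (Lemma 5.1). We identify $R_{2d}$ with $\pi^{C_2}_{d\rho}R$. A **generator quotient** is an $\mathbb E_3$-$R^e$-algebra $B$ whose unit identifies $\pi_*B$ with $R_*/(x_i)$, where the $x_i$ are part of a system of polynomial generators.

**Theorem A (lifting).** *Let $R$ be a good base and $B$ a generator quotient.*

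1. *There is a strongly even $\mathbb E_V$-$R$-algebra $A$ with $A^e\simeq B$ as $\mathbb E_3$-$R^e$-algebras. As an $R$-module, $A\simeq R/(x_i)$.*
2. *If $E$ is any strongly even $\mathbb E_V$-$R$-algebra, every $\mathbb E_3$-$R^e$-algebra map $B\to E^e$ lifts to an $\mathbb E_V$-$R$-algebra map $A\to E$. In particular $A$ is unique up to equivalence.*

Let $\mathfrak q$ be the graded vector space of indecomposables of $R_*/2$. Squaring in $H(R)$ defines an injective linear map $\varphi:\mathfrak q_{2d}\to\mathfrak q_{4d+2}$ (§5).

**Theorem B (existence).** *Let $\mathfrak w\subset\mathfrak q$ be a graded subspace. There is a generator quotient whose $x_i$ project to a basis of $\mathfrak w$ if and only if $\varphi(\mathfrak w)\subset\mathfrak w$. In that case the $x_i$ may be prescribed arbitrarily in the degrees where $\varphi(\mathfrak w)$ is zero.*

For example, $MU_{\mathbb R}/(x_d:d\in I)$ is an $\mathbb E_V$-$MU_{\mathbb R}$-algebra for some choice of generators $x_d\in MU_{2d}$ exactly when $I$ is closed under $d\mapsto 2d+1$. The complement of $\{1,3,\dots,2^n-1\}$ gives $BP_{\mathbb R}\langle n\rangle$.

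**Theorem C.** *Every $\mathbb E_3$-$MU$-algebra form of $BP\langle n\rangle$ lifts to an $\mathbb E_V$-$MU_{\mathbb R}$-algebra form $A$ of $BP_{\mathbb R}\langle n\rangle$. Moreover:*

1. *$A^{C_2}$ is an $\mathbb E_1$-ring.*
2. *For $n\ge1$, $E_{\mathbb R}(n)=A[v_n^{-1}]$ is an $\mathbb E_V$-$MU_{\mathbb R}$-algebra and a homotopy commutative $C_2$-ring spectrum. Hence $ER(n)=E_{\mathbb R}(n)^{C_2}$ is a homotopy commutative $\mathbb E_1$-ring.*
3. *$\mathrm{THR}(A/MU_{\mathbb R})$ is a sum of $A$-modules $\Sigma^{j\rho}A$, and its $\pi^{C_2}_{*\rho}$ is a polynomial algebra over $\pi^{C_2}_{*\rho}A$.*

**Theorem D.** *Let $G$ be a cyclic 2-group of order at least 4, let $m\ge0$, and put $h=m|G|/2$. For suitable generators $x_d$, the form*
$$BP^{((G))}\langle m\rangle=MU^{((G))}/(G\cdot x_d:\ d\ne1,3,\dots,2^m-1)$$
*is an $\mathbb E_1$-$MU^{((G))}$-algebra in genuine $G$-spectra. In particular all its fixed point spectra are $\mathbb E_1$-rings. The sequence $2,v_1,\dots,v_h$ is regular in its underlying homotopy ring, with finite quotient.*

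Quinn and Zhu [QZ2, §1] announce forthcoming work with Carrick, Hill and Stewart. It is to establish Hahn and Wilson's prediction, and hence associative multiplications on $BP^{((G))}\langle m\rangle$, by computing equivariant centers. To my knowledge it has not appeared. The announcement does not include the lifting of every form, the mapping property and uniqueness, Theorem B, the commutativity in C(2), the calculation C(3), or the height statement in Theorem D.

Some choice of generators is unavoidable: the Hazewinkel and Araki generators do not give $\mathbb E_3$-$MU$-algebras in general [Str; HW, §1].

### Method

We build $A$ one slice at a time, following the Postnikov strategy of Basterra–Mandell [BM]. The obstructions are controlled by a threefold bar construction, taken in the directions $\sigma,\sigma,1$. We show that in the relevant range it is a sum of modules $\Sigma^{j\rho}H\underline{\mathbb Z}$. Every nonequivariant $k$-invariant then has a unique equivariant lift. The idea that polynomiality of relative THH governs the problem is due to Hahn and Wilson.

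## 2. Connectivity, evenness and purity

We write $\pi_\alpha X=\pi_\alpha^{C_2}X$, $\underline\pi_\alpha X$ for the Mackey functor, and $\Phi X$ for geometric fixed points. Put $k=H\underline{\mathbb Z}$.

Record $\alpha\in RO(C_2)$ as the pair $(a,b)=(\dim\alpha,\dim\alpha^{C_2})$. Thus $1=(1,1)$, $\sigma=(1,0)$ and $\rho=(2,1)$. Write $X\ge\alpha$ if $\Sigma^{-\alpha}X$ is connective. Equivalently, $X^e$ is $a$-connective and $\Phi X$ is $b$-connective. In that case $\pi_\alpha X\to\pi_b\Phi X$ is onto. These bounds add under tensor products.

The cofibre sequence $C_{2+}\to S^0\to S^\sigma$ gives an exact sequence
$$\pi_{a+1}X^e\to\pi_{\alpha+\sigma}X\to\pi_\alpha X\to\pi_aX^e\to\pi_{\alpha+\sigma-1}X. \tag{1}$$
Call $X$ **strongly even** if $\pi_{j\rho-i}X=0$ for all $j$ and for $i=1,2,3$. By (1), $X^e$ is then even and restriction $\pi_{j\rho}X\to\pi_{2j}X^e$ is bijective. This is Greenlees' reformulation [Gr] of the definition in [HM]. Both $k$ and $MU_{\mathbb R}$ are strongly even [HK].

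**Lemma 2.1.** *Let $f:X\to Y$ be a map of strongly even spectra.*

1. *If $\pi_*f^e$ is injective, the cofibre is strongly even. If it is surjective, the fibre is strongly even.*
2. *If $f^e$ is an equivalence, so is $f$.*
3. *If $X$ is bounded below and $X^e$ is $2j$-connective, then $X\ge j\rho$.*

*Proof.* Part 1 follows from the long exact sequences and (1). In part 2 the cofibre $C$ is strongly even with $C^e=0$, so $\pi_j\Phi C=\pi_{j\rho}C=0$. For part 3, suppose $X\ge i\rho$ with $i<j$. Then $\underline\pi_{i\rho}X=0$, so $X\ge(2i+1,i+1)$. The hypothesis on $X^e$ improves this to $X\ge(i+1)\rho$. ∎

In particular, for a good base $R$, the truncation $R\to k$ is a $C_2$-$\mathbb E_\infty$-map with fibre $\ge\rho$.

**Lemma 2.2.** *Let $S\to k$ be a map of $\mathbb E_1$-rings with fibre $\ge1$, and let $C$ be a bounded below $S$-module. Then $C\ge\alpha$ if and only if $k\otimes_SC\ge\alpha$. In that case they have the same $\underline\pi_\alpha$.*

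*Proof.* If $C\ge\beta$, the fibre of $C\to k\otimes_SC$ is $\ge\beta+1$. If also $k\otimes_SC\ge\alpha$, then $C\ge\min(\alpha,\beta+1)$, with the minimum taken coordinatewise. Iterate. ∎

For a $k$-module $X$, put $\Psi X=\mathbb F_2\otimes_{\Phi k}\Phi X$. This functor is symmetric monoidal and preserves colimits, and $\Psi\Sigma^{(a,b)}k=\Sigma^b\mathbb F_2$. For bounded below $X$, the spectra $\Psi X$ and $\Phi X$ have the same connectivity and the same lowest homotopy group.

If $C\ge\alpha$ is a $k$-module and $L$ is a $\mathbb Z$-module with trivial action, then
$$[C,\Sigma^\alpha H\underline L]_k=\operatorname{Hom}(\underline\pi_\alpha C,\underline L)=\operatorname{Hom}_{C_2}\big(\pi_0(\Sigma^{-\alpha}C)^e,L\big). \tag{2}$$

A $k$-module is **pure** if it is a bounded below sum of modules $\Sigma^{j\rho}k$, with finitely many for each $j$. Extensions of pure modules split, because $\pi_{*\rho-1}k=0$. A $k$-module $X$ is **$N$-pure** if some map $P\to X$ from a pure module has cofibre $\ge N\rho$. We may and do discard the summands of $P$ with $j\ge N$.

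**Lemma 2.3.** *Let $X$ be $N$-pure and $j<N$.*

1. *$\pi_{2j}X^e$ is finitely generated and free, $\pi_{2j+1}X^e=0$, and $\pi_{j\rho}X\cong\pi_{2j}X^e$.*
2. *Restriction $[X,\Sigma^{j\rho}H\underline L]_k\to\operatorname{Hom}(\pi_{2j}X^e,L)$ is bijective.*
3. *A map $P'\to X$ from a pure module that is bijective on underlying homotopy below degree $2N$ has cofibre $\ge N\rho$. Hence a module that is $N$-pure for all $N$ is pure.*
4. *If $X'\to X$ has cofibre $\ge(N+1)\rho$, then $X'$ is $N$-pure.*

*Proof.* Let $C$ be the cofibre of $P\to X$. Part 1 follows from the long exact sequence.

Part 2 holds for $P$. By (2), $C$ has no nonzero maps to $\Sigma^{j\rho}H\underline L$ or to $\Sigma^{j\rho+1}H\underline L$, so it holds for $X$.

In part 3, the summands of $P'$ below $N\rho$ lift to $P$, and the lift is an equivalence by Lemma 2.1. In part 4, $P\to X$ lifts to $X'$, and the lift has cofibre $\ge N\rho$. ∎

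## 3. Bar constructions and cells

We use $C_2$-operads in the sense of [NS], with the following standard formalism. Modules over a $C_2$-$\mathbb E_\infty$-ring form a distributive $C_2$-symmetric monoidal ∞-category [QZ1, Theorem A]. The $\mathbb E_W$-algebras in it form a presentable ∞-category, monadic over modules, whose limits and sifted colimits are computed on modules. Base change and restriction preserve free algebras and colimits.

Algebras have pointwise tensor products and norms [St]. Taking products of little cubes makes an $\mathbb E_{W+W'}$-algebra into an $\mathbb E_W$-algebra in $\mathbb E_{W'}$-algebras. We use only this direction of Dunn additivity.

Let $\mathcal A_W$ be the ∞-category of augmented $\mathbb E_W$-$k$-algebras $D=k\oplus\bar D$ with $\bar D\ge1$. Let $\mathrm{Nm}$ be the norm for $k$-modules. It satisfies $\mathrm{Nm}(\Sigma^ik^e)=\Sigma^{i\rho}k$ and $\Phi\mathrm{Nm}(M)=\Phi k\otimes_{k^e}M$.

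For $\omega\in\{1,\sigma\}$ and $D\in\mathcal A_\omega$ we have bar constructions
$$\mathrm{Bar}^1D=k\otimes_Dk,\qquad \mathrm{Bar}^\sigma D=k\otimes_{\mathrm{Nm}D^e}D .$$
The second is the Real realization of $[n]\mapsto D^{\otimes n}$, with $C_2$ reversing the factors. After Segal subdivision it is the ordinary realization of $[q]\mapsto\mathrm{Nm}(D^e)^{\otimes q}\otimes D$; see [DMPR, §2] and [BD, §§2, 5].

Both constructions preserve sifted colimits and tensor products, and both restrict to the usual bar construction. Forming them in $\mathbb E_W$-algebras gives functors $\mathcal A_{\omega+W}\to\mathcal A_W$. The skeletal filtrations have quotients
$$\begin{aligned}
\mathrm{gr}_n\mathrm{Bar}^1D&=(\Sigma\bar D)^{\otimes n},\\
\mathrm{gr}_{2j}\mathrm{Bar}^\sigma D&=\mathrm{Nm}(\Sigma\bar D^e)^{\otimes j},\\
\mathrm{gr}_{2j+1}\mathrm{Bar}^\sigma D&=\mathrm{Nm}(\Sigma\bar D^e)^{\otimes j}\otimes\Sigma^\sigma\bar D .
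\end{aligned}\tag{3}$$
The 1-skeleton gives the **suspension** $s:\Sigma^\omega\bar D\to\overline{\mathrm{Bar}^\omega D}$. The 0-simplices of the subdivision give an $\mathbb E_W$-algebra map $D\to\mathrm{Bar}^\sigma D$. On $\bar D$ it is $s$ precomposed with $a_\sigma:S^0\to S^\sigma$.

If $\bar D\simeq\Sigma^{d\rho+1}k$, then $\mathrm{gr}_n\mathrm{Bar}^\sigma D=\Sigma^{n(d+1)\rho}k$. Thus
$$\bar D\simeq\Sigma^{d\rho+1}k\quad\Longrightarrow\quad\mathrm{Bar}^\sigma D\text{ is pure.}\tag{4}$$

Put $\mathrm{Bar}^V=\mathrm{Bar}^1\mathrm{Bar}^\sigma\mathrm{Bar}^\sigma$. For $W\in\{\sigma,V\}$ define
$$QD=\Sigma^{-W}\,\overline{\mathrm{Bar}^WD}.$$
Iterated suspension gives a natural map $\bar D\to QD$.

**Proposition 3.1.** *For a $k$-module $M\ge1$, the composite $M\to Q\,\mathrm{Free}_W(M)$ is an equivalence. The functor $Q$ from $\mathcal A_W$ to modules $\ge1$ has a right adjoint, written $M\mapsto k\oplus M$, whose value has augmentation ideal $M$. The algebra map adjoint to $QD\to M$ is, on augmentation ideals, the composite $\bar D\to QD\to M$.*

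*The same holds nonequivariantly, compatibly with restriction.*

*Proof.* Both sides of the first map preserve sifted colimits. We may therefore take $M=k\otimes Y$, where $Y$ is the suspension of a finite pointed $C_2$-set. The approximation theorem [GM, Theorem 1.11] identifies the free $\mathbb E_W$-space on a $C_2$-connected pointed space $Y$ with $\Omega^W\Sigma^WY$. Hence
$$\mathrm{Free}_W(M)=k\otimes(\Omega^W\Sigma^WY)_+ .$$
This also shows that these free algebras lie in $\mathcal A_W$, so $\mathcal A_W$ is presentable and closed under colimits.

For a pointed $C_2$-space $Z$, evaluation $\mathrm{Bar}^\omega\Omega^\omega Z\to Z$ is natural and compatible with indexed products. It extends the counit $\Sigma^\omega\Omega^\omega Z\to Z$. It is an equivalence when $Z$ is $C_2$-connected. For $\omega=\sigma$, the assertion on fixed points says that the homotopy orbits of $\Omega Z^e$ acting on $\mathrm{fib}(Z^{C_2}\to Z^e)$ are $Z^{C_2}$.

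Since $k\otimes(-)_+$ commutes with bar constructions, $\mathrm{Bar}^W\mathrm{Free}_W(M)=k\otimes(\Sigma^WY)_+$. Under this identification the iterated suspension of $Y$ is the identity. This proves the first claim.

It follows that $Q$ preserves coproducts of free algebras. Every algebra is functorially a realization of free ones, so $Q$ preserves all colimits and has a right adjoint. The augmentation ideal of this adjoint is right adjoint to $Q\circ\mathrm{Free}_W\simeq\mathrm{id}$, which gives the remaining claims. The comparison with the nonequivariant right adjoint is an equivalence because it is one on augmentation ideals. ∎

**Lemma 3.2.** *Let $f$ be a map in $\mathcal A_\omega$ with module cofibre $C\ge\alpha=(a,b)$, where $a>b$. Then $s:\Sigma^\omega C\to\mathrm{cofib}(\mathrm{Bar}^\omega f)$ has cofibre $\ge\alpha+\omega+2$.*

*Proof.* We estimate the cofibre of $\mathrm{gr}_nf$ for $n\ge2$, using (3). For $\omega=1$ it is $\ge\alpha+3$.

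For $\omega=\sigma$ its underlying spectrum is likewise $(a+3)$-connective. Its geometric fixed points are $(a+1)$-connective for even $n$, and $\min(a+2,b+2)$-connective for odd $n$. Both bounds are at least $b+2$. ∎

Let $S$ be $k$ or a good base. Call an $\mathbb E_W$-$S$-algebra $A$ over $k$ **connected** if it is connective and $k\otimes_SA\in\mathcal A_W$. Put $QA=Q(k\otimes_SA)$. Connected algebras are closed under colimits, and $Q$ preserves these colimits.

**Corollary 3.3 (Hurewicz theorem).** *Let $f$ be a map of connected algebras with module cofibre $C\ge\rho$, and let $\alpha=(a,b)$ with $a>b$. Then $C\ge\alpha$ if and only if $\mathrm{cofib}(Qf)\ge\alpha$. In that case they have the same $\underline\pi_\alpha$. The nonequivariant analogue also holds.*

*Proof.* By Lemma 2.2 we may take $S=k$. Suppose $C\ge\beta=(a',b')$ with $a'>b'$. Lemma 3.2, applied once or three times, shows that $C\to\mathrm{cofib}(Qf)$ has fibre $\ge\beta+1$. Start with $\beta=\rho$ and iterate as in Lemma 2.2. ∎

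Attaching a cell along a class in $\pi_{j\rho}A$ means forming the pushout of $S\leftarrow\mathrm{Free}_W(\Sigma^{j\rho}S)\to A$.

**Lemma 3.4.** *Let $A$ be connected, with $\mathrm{cofib}(S\to A)\ge\rho+1$ and $\Sigma^{-1}QA$ pure. Then $A$ is the colimit of a sequence $S=A^0\to A^1\to\cdots$ with the following properties. The fibre of $A^{j-1}\to A$ is $\ge j\rho$, and its $\underline\pi_{j\rho}$ is a finite sum of copies of $\underline{\mathbb Z}$. The algebra $A^j$ is obtained from $A^{j-1}$ by attaching cells along a basis.*

*Proof.* Suppose that $\mathrm{cofib}(QA^{j-1}\to QA)=\Sigma P_j$, with $P_j\ge j\rho$ pure. This holds for $j=1$. Corollary 3.3 gives the assertions about the fibre and identifies its $\underline\pi_{j\rho}$ with that of $P_j$.

Attach cells over $A$ along a basis. By Proposition 3.1, this cones off exactly the summands $\Sigma^{j\rho}k$ of $P_j$, so the induction continues. The colimit is $A$ by connectivity. ∎

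## 4. Two calculations

The first is a relative version of the $\mathbb E_\sigma$-quotient theorems of [BD, QZ2].

**Proposition 4.1.** *Let $R$ be a good base and $A$ an $\mathbb E_\sigma$-$R$-algebra such that $\pi_{*\rho}R\to\pi_{*\rho}A$ is onto. Suppose $x\in\pi_{d\rho}R$, $d\ge1$, maps to zero. Then $R/x$ has an $\mathbb E_\sigma$-$R$-algebra structure admitting an algebra map to $A$.*

*Proof.* Let $\Lambda=k\oplus\Sigma^{d\rho+1}k\in\mathcal A_\sigma$. By (4), $\Sigma^{-1}Q\Lambda=\Sigma^{-\rho}\overline{\mathrm{Bar}^\sigma\Lambda}$ is pure. Lemma 3.4 gives skeleta $\Lambda^j$, and $\Lambda^d$ is obtained from $k$ by attaching one cell.

For $j\ge d$ we construct connective algebras $Y^j$ over $A$ with $k\otimes_RY^j\simeq\Lambda^j$. Let $Y^d$ be obtained from $R$ by attaching a cell along $x$. It maps to $A$. It also receives a module map from $R/x$, and the composite $k\otimes_RR/x\to\Lambda^d\to\Lambda$ is an equivalence.

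Given $Y^{j-1}$, put $K=\mathrm{cofib}(R/x\to Y^{j-1})$. Then
$$k\otimes_RK\simeq\mathrm{fib}(\Lambda^{j-1}\to\Lambda)\ge j\rho .$$
Since $\pi_{j\rho}\Lambda=0$, Lemma 2.2 gives $\pi_{j\rho}K\cong\pi_{j\rho}\Lambda^{j-1}$. Strong evenness of $R$ gives $\pi_{j\rho-1}(R/x)=0$. Therefore $\pi_{j\rho}Y^{j-1}\to\pi_{j\rho}\Lambda^{j-1}$ is onto.

Lift the attaching classes of $\Lambda^j$ to $Y^{j-1}$. Subtract elements of $\pi_{j\rho}R$ so that the lifts vanish in $A$. This does not change their images in $\Lambda^{j-1}$, because $\pi_{j\rho}k=0$. Attaching cells along the adjusted lifts gives $Y^j\to A$.

The map $R/x\to\operatorname{colim}Y^j$ becomes an equivalence after base change to $k$. By Lemma 2.2 it is an equivalence. ∎

The second calculation is the main equivariant step. It uses the following nonequivariant fact.

**Lemma 4.2.** *Let $K$ be $\mathbb Z$ or $\mathbb F_2$. Let $U$ be a connective augmented $\mathbb E_1$-$K$-algebra whose homotopy ring agrees, in degrees $\le\ell$, with an exterior algebra on classes $\varepsilon_i$ of positive degree. If $K=\mathbb Z$, assume these degrees are odd.*

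*Let $j\le\ell+1$. For each $i$ with $|\varepsilon_i|<j$, let $\chi_i\in H^{|\varepsilon_i|+1}(K\otimes_UK)$ satisfy $\langle\chi_i,s\varepsilon_{i'}\rangle=\delta_{ii'}$. Then the ordered monomials in the $\chi_i$ form a basis of the ring $H^*(K\otimes_UK)=\pi_{-*}\mathrm{End}_U(K)$ in degrees $\le j$.*

*Proof.* Use the multiplicative spectral sequence $\mathrm{Ext}_{\pi_*U}(K,K)\Rightarrow\pi_{-*}\mathrm{End}_U(K)$ [EKMM, IV.4]. In total degrees $\le\ell+1$, its $E_2$-page is polynomial on classes of filtration one dual to the $\varepsilon_i$. Those of degree $\le j$ detect the $\chi_i$. So every class of total degree $\le j$ is a permanent cycle, and hence none is hit. ∎

**Proposition 4.3.** *Let $T\in\mathcal A_\rho$ be $N$-pure, with $N\ge1$ and $\bar T\ge\rho$. Suppose that in degrees below $2N$ the ring $\pi_*T^e$ agrees with $\mathbb Z[z_1,\dots,z_r]$, where $|z_i|=2a_i$ and $0<a_i<N$. Put*
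$$U=\mathrm{Bar}^\sigma T,\qquad X=\mathrm{Bar}^1U .$$
*Then $\bar X$ is $(N+1)$-pure, and the classes $ssz_i$ are part of a basis of $\pi_{\le2N}\bar X^e$.*

*Proof.* Lift $z_i$ to $\pi_{a_i\rho}T$, and put $\varepsilon_i=sz_i\in\pi_{a_i\rho+\sigma}U$.

**Step 1: $\pi_*\Psi U$ is exterior on the $\Psi\varepsilon_i$ in degrees below $N$.**

The free $\mathbb E_\sigma$-algebra on $\Sigma^{a\rho}k$ is the tensor algebra with $C_2$ reversing words. As a module it is $\bigoplus_n\Sigma^{na\rho}k$. Multiplying in the trivial direction gives an $\mathbb E_\sigma$-map
$$F=\bigotimes_i\mathrm{Free}_\sigma(\Sigma^{a_i\rho}k)\longrightarrow T .$$
By Lemma 2.3 its cofibre $C$ is $\ge N\rho$. By the same lemma, the generators of $F$ below $N\rho$ map to the monomials in the $z_i\in\pi_{*\rho}T$, and the $z_i$ commute in this range. Proposition 3.1 gives
$$\mathrm{Bar}^\sigma F=\bigotimes_i\big(k\oplus\Sigma^{a_i\rho+\sigma}k\big).$$

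Let $C'=\mathrm{cofib}(\mathrm{Bar}^\sigma F\to U)$. By Lemma 3.2, $\Psi C'$ is $N$-connective, and both maps in
$$\pi_{N\rho}C\to\pi_N\Psi C\to\pi_N\Psi C'$$
are onto. Since $\pi_{N\rho-1}F=0$, the boundary map out of $\pi_N\Psi C'$ vanishes. Thus $\Psi\mathrm{Bar}^\sigma F\to\Psi U$ is bijective on homotopy below degree $N$.

On each tensor factor, $\Psi F\to\Psi\mathrm{Bar}^\sigma F$ sends $z_i$ to $\varepsilon_i$, since $\Phi a_\sigma$ is the identity. It kills the higher powers of $z_i$ for degree reasons. Since $T\to U$ is a ring map, Step 1 follows.

**Step 2: the underlying spectra.**

The bar spectral sequence for $U^e$ is multiplicative. In internal degrees below $2N$, its $E^2$-page is exterior on the permanent cycles $\varepsilon_i$. This range contains all classes of total degree $\le2N$ and all possible sources of differentials hitting them.

In these degrees the elements $\varepsilon_i^2$ and $\varepsilon_i\varepsilon_{i'}+\varepsilon_{i'}\varepsilon_i$ have positive even degree and filtration at most one, so they vanish. Hence $\pi_*U^e$ is exterior on the $\varepsilon_i$ in degrees $\le2N$.

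The bar spectral sequence for $X^e$ therefore has $E^2=\Gamma[s\varepsilon_i]$ in total degrees $\le2N+1$. So $\pi_*X^e$ is even and free in this range, and the $s\varepsilon_i$ are part of a basis.

This last spectral sequence is $C_2$-equivariant. The generator of $C_2$ acts on $\varepsilon_i$ by $(-1)^{a_i+1}$, and hence on total degree $2j$ of $E^2$ by $(-1)^j$. A unipotent involution of a torsion-free group is trivial. Therefore
$$C_2\text{ acts trivially on }\pi_0(\Sigma^{-j\rho}X)^e\quad\text{for }j\le N. \tag{5}$$

**Step 3: purity.**

The module $\bar X$ is 1-pure because $\bar X\ge\rho$. Suppose it is $j$-pure with $j\le N$, witnessed by $P\to\bar X$ with cofibre $C''\ge j\rho$. Then $\pi_{2j}(C'')^e=\pi_{2j}\bar X^e$ and $\pi_{2j+1}(C'')^e=0$.

For $i\le j$, every homomorphism $\pi_{2i}\bar X^e\to\mathbb Z$ comes from a map $\bar X\to\Sigma^{i\rho}k$. For $i<j$ this is Lemma 2.3. For $i=j$, apply (2) and (5) to $C''$. So whenever $a_i<j$ we can choose
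$$\chi_i:X\to\Sigma^{(a_i+1)\rho}k$$
dual to the classes $s\varepsilon_{i'}$ of that degree. These pairings take values in $\pi_0k=\mathbb Z$. Hence the $\Psi\chi_i$ are also dual to the $s\Psi\varepsilon_{i'}$.

Form the ordered monomials of degree $j\rho$ in the $\chi_i$, using composition in $\mathrm{End}_U(k)$. Together they define a map
$$\mu:\bar X\to(\Sigma^{j\rho}k)^{\oplus t}.$$
Restriction and $\Psi$ respect composition. Lemma 4.2, applied to $U^e$ and to $\Psi U$, shows that $\mu$ is bijective on $\pi_{2j}(-)^e$ and on $\pi_j\Psi$.

The maps $\pi_{j\rho}\bar X\to\pi_{j\rho}C''\to\pi_j\Psi C''$ are onto, because $\pi_{j\rho-1}P=0$. The map $\pi_j\Psi\bar X\to\pi_j\Psi C''$ is injective, because $\pi_j\Psi P=0$. It is therefore bijective, and $\pi_{j\rho}\bar X\to\pi_j\Psi\bar X$ is onto.

It follows that $\mu:\pi_{j\rho}\bar X\to\mathbb Z^t$ is onto modulo 2, and hence onto. So $\mu$ has a section. The resulting map $(\Sigma^{j\rho}k)^{\oplus t}\to C''$ is bijective on $\pi_{2j}(-)^e$ and on $\pi_j\Psi$, so its cofibre is $\ge(2j+2,j+1)$. Thus $\bar X$ is $(j+1)$-pure. ∎

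## 5. Proofs of Theorems A and B

**Lemma 5.1.** *$MU_{\mathbb R}^{\otimes r}$ is a good base for every $r\ge1$.*

*Proof.* By the Real orientation it is a sum of modules $\Sigma^{j\rho}MU_{\mathbb R}$, with polynomial underlying homotopy [HK].

Hahn and Wilson prove that $\pi_*\mathrm{THH}(\mathbb Z/MU)$ is polynomial over $\mathbb Z$ [HW, Theorem E with $n=0$]. The $\mathbb E_\infty$ Thom isomorphism $MU^{\otimes r}\simeq MU\otimes BU^{r-1}_+$ gives
$$\mathrm{THH}(\mathbb Z/MU^{\otimes r})\simeq\mathrm{THH}(\mathbb Z/MU)\otimes BSU^{r-1}_+ .$$
Since $H_*(BSU;\mathbb F_2)$ is polynomial, condition 2 follows. ∎

Fix a good base $R$. Let $B$ be an algebra over $H\mathbb Z$ whose homotopy is a quotient $R_*/I$. Then $\pi_{*+1}\mathrm{cofib}(R^e\to B)=I_*$. This defines natural classes
$$e(x)\in\pi_{|x|+1}(\mathbb Z\otimes_{R^e}B),\qquad x\in I,$$
and $e$ vanishes on $R_{>0}I$.

For $B=\mathbb Z$, the homotopy ring of $\mathbb Z\otimes_{R^e}\mathbb Z$ is exterior on the classes $e(x)$, as $x$ runs through polynomial generators. The bar spectral sequence for the Hopf algebra
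$$H(R)=\pi_*\mathrm{Bar}(\mathbb F_2\otimes_{R^e}\mathbb Z)$$
thus has $E^2=\Gamma[se(x)]$ and collapses. The primitives of this divided power coalgebra lie in filtration one. So $se$ identifies $\mathfrak q$ with the primitives of $H(R)$. Define $\varphi$ by
$$se(\varphi x)=(se(x))^2 .$$
It is linear, natural in $\mathbb E_\infty$-automorphisms of $R^e$, and injective because $H(R)$ is reduced.

An **$m$-stage** is a connective, strongly even $\mathbb E_V$-$R$-algebra $A$ over $k$ whose unit induces
$$\pi_*A^e=R_*/(x_1,\dots,x_q,\ R_{>2m}).$$
Here the $x_i$ have degree $\le2m$ and are part of a system of polynomial generators. For example, $k$ is a 0-stage. By Lemma 2.1, every stage satisfies $\mathrm{cofib}(R\to A)\ge\rho+1$.

**Proposition 5.2.** *Let $A$ be an $m$-stage. Put*
$$T=\mathrm{Bar}^\sigma(k\otimes_RA),\qquad H=\pi_*(T^e/2),\qquad L=(R_*/(x_1,\dots,x_q))_{2m+2}.$$

1. *$T$ is $(m+3)$-pure, and $se:L\to\pi_{2m+4}T^e$ is split injective.*
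2. *Below degree $2m+4$, the map $H\to H(R)$ is injective and the primitives of $H$ are spanned by the $se(x_i)$.*
3. *$\pi_*T^e$ is polynomial below degree $2m+6$.*
4. *$\Sigma^{-1}QA$ is $(m+2)$-pure. The indecomposables $L'$ of $\pi_*T^e$ in degree $2m+4$ map split injectively to $\pi_{2m+3}(QA)^e$.*

*Proof.* (1) Choose $y_j\in R_{2m+2}$ lifting a basis of $L$. Proposition 4.1 gives $\mathbb E_\sigma$-maps from each $R/x_i$ and each $R/y_j$ to $A$. Their product is a map
$$Y=M\otimes_R\bigotimes_jR/y_j\longrightarrow A,\qquad M=\bigotimes_iR/x_i .$$
After base change to $k$ it is a map in $\mathcal A_\sigma$, since $k\otimes_RA$ is an $\mathbb E_1$-algebra in $\mathcal A_\sigma$. We claim that its cofibre is $\ge(m+2)\rho+1$.

By Lemma 2.1, $M$ and $J=\mathrm{fib}(M\to A)$ are strongly even, and $J\ge(m+1)\rho$. Let $M'$ be the cofibre of the map $\bigoplus_j\Sigma^{(m+1)\rho}R\to M$ given by the $y_j$. Then
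$$\mathrm{fib}(M'\to A)=\mathrm{cofib}\Big(\bigoplus_j\Sigma^{(m+1)\rho}R\to J\Big).$$
The map on the right is bijective on $\underline\pi_{(m+1)\rho}$, and $\pi_{2m+3}J^e=0$. So this cofibre is $\ge(m+2)\rho$. The remaining module cells of $Y$ have dimension $\ge(m+2)\rho+2$. This proves the claim.

By Lemma 3.2, $\mathrm{Bar}^\sigma(k\otimes_RY)\to T$ has cofibre $\ge(m+3)\rho$. Its source is a tensor product of the pure modules in (4), and the $se(y_j)$ are among its basis elements.

(2) By the claim, $\pi_*(\mathbb F_2\otimes_{R^e}A^e)$ has as a basis, in degrees $\le2m+2$, the square-free monomials in the $e(x_i)$. In these degrees it is thus the exterior subalgebra of $\pi_*(\mathbb F_2\otimes_{R^e}\mathbb Z)$ on those generators.

Consequently, in total degrees below $2m+4$, the bar spectral sequence for $H$ has $E^2=\Gamma[se(x_i)]$. This injects into the collapsing spectral sequence for $H(R)$. Both assertions follow.

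(3) $H$ is a connected commutative Hopf algebra of finite type. By Borel's theorem [MM, 7.11] it is a tensor product of monogenic algebras. By part 2, a nilpotent generator has degree at least $2m+4$, so $H$ is polynomial below degree $4m+8$.

By part 1, $\pi_*T^e$ is even and free below degree $2m+6$. Lift the generators of $H$ and apply Nakayama's lemma.

(4) We have $\Sigma^{-1}QA=\Sigma^{-2\rho}\,\overline{\mathrm{Bar}^1\mathrm{Bar}^\sigma T}$. Apply Proposition 4.3 with $N=m+3$, and recall that suspension kills decomposables. ∎

**Adding a slice.** Let $A$ be an $m$-stage, $\Pi$ a finitely generated free $\mathbb Z$-module, and $\kappa:\pi_{2m+3}(QA)^e\to\Pi$ a homomorphism. By Proposition 5.2(4) and Lemma 2.3, $\kappa$ is the same thing as a map $(QA)^e\to\Sigma^{2m+3}H\Pi$, and it lifts uniquely to a map
$$QA\to\Sigma^{(m+1)\rho+1}H\underline\Pi .$$
Using Proposition 3.1, form the pullback of $\mathbb E_V$-$R$-algebras
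$$A(\kappa)=A\times_{\,k\oplus\Sigma^{(m+1)\rho+1}H\underline\Pi}\,k. \tag{6}$$
The fibre of $A(\kappa)\to A$ is $\Sigma^{(m+1)\rho}H\underline\Pi$, so $A(\kappa)$ is connective and strongly even. Comparing the cofibres of $R\to A$ and $A(\kappa)\to A$ shows that its unit in degree $2m+2$ is, up to sign,
$$R_{2m+2}\to L\xrightarrow{se}L'\to\pi_{2m+3}(QA)^e\xrightarrow{\kappa}\Pi. \tag{7}$$

### Proof of Theorem A

We construct a tower of $m$-stages $A_m$ lifting the Postnikov tower $\tau_{\le2m}B$, starting with $A_0=k$.

Put $\Pi=\pi_{2m+2}B$, and let $f:\tau_{\le2m+2}B\to\tau_{\le2m}B$ be the truncation. By the nonequivariant Hurewicz theorem, the lowest homotopy group of $\mathrm{cofib}(Qf)$ is $\Pi$, in degree $2m+3$. We obtain
$$\kappa:Q(\tau_{\le2m}B)\to\mathrm{cofib}(Qf)\to\Sigma^{2m+3}H\Pi,$$
together with a nullhomotopy of $\kappa\circ Qf$. The adjoint square
$$\begin{array}{ccc}\tau_{\le2m+2}B&\to&\mathbb Z\\ \downarrow&&\downarrow\\ \tau_{\le2m}B&\to&\mathbb Z\oplus\Sigma^{2m+3}H\Pi\end{array}$$
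is a pullback, since it induces an equivalence on vertical cofibres. Hence $A_{m+1}=A_m(\kappa)$ lifts $\tau_{\le2m+2}B$.

Let $A=\lim A_m$. It is connective and strongly even, and $A^e\simeq B$. Multiplying module maps $R/x_i\to A$ gives a map $R/(x_i)\to A$, which is an equivalence by Lemma 2.1. This proves part 1.

The cofibre of $A\to A_m$ is $\ge(m+1)\rho+1$. Letting $m$ grow in Proposition 5.2, and using Lemmas 3.2 and 2.3, we find:
$$\Sigma^{-1}QA\text{ is pure, and }T=\mathrm{Bar}^\sigma(k\otimes_RA)\text{ is pure with }\pi_*T^e\text{ polynomial.}\tag{8}$$

For part 2, let $g:B\to E^e$ be given, and take the cell structure on $A$ from Lemma 3.4. Suppose $g$ has been lifted on $A^{j-1}$. The obstructions to extending over $A^j$ lie in $\pi_{j\rho}E\cong\pi_{2j}E^e$. They vanish because $g$ exists. Any extension again lifts $g$, because $\pi_{2j+1}E^e=0$. Pass to the colimit.

If $g$ is an equivalence, so is its lift, by Lemma 2.1. ∎

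### Proof of Theorem B

Given a generator quotient, apply Proposition 5.2(2) to its stages for large $m$. The class $(se(x_i))^2$ is primitive in $H$, so it is a linear combination of the $se(x_{i'})$. Thus $\varphi(\mathfrak w)\subset\mathfrak w$.

Conversely, assume $\varphi(\mathfrak w)\subset\mathfrak w$. Let $A$ be an $m$-stage whose $x_i$ project to a basis of $\mathfrak w_{\le2m}$. Let $g:L\to L'$ be induced by $se$, and let $K\subset L/2$ be its kernel modulo 2.

*Claim.* The projection $L/2\to\mathfrak q_{2m+2}$ embeds $K$ in $\varphi(\mathfrak w)$.

Let $y\in K$. Then $se(y)$ is a decomposable primitive of $H$, so it is a square $z^2$ [MM, 4.21]. The image of $z$ in $H(R)$ is primitive, because $H(R)\otimes H(R)$ is reduced. By Proposition 5.2(2), $z$ itself is primitive, and $z=se(x)$ for some $x\in\mathfrak w$. So $y$ projects to $\varphi(x)$. If this projection is zero, then $x=0$ and $se(y)=0$. Proposition 5.2(1) then gives $y=0$. This proves the claim.

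Choose a summand $L_1\subset L$ lifting a complement of $K$. Then $g|_{L_1}$ has a retraction $p:L'\to L_1$. Put $L_0=\ker(pg)$, so that $L=L_0\oplus L_1$ and $L_0/2=K$.

By the claim, a basis of $L_0$ extends to a family in $L$ projecting to a basis of $\mathfrak w_{2m+2}$. Lift this family to $R_{2m+2}$; these are the new $x_i$. If $\varphi(\mathfrak w)$ vanishes in this degree, then $L_0=0$ and the lifts of a basis of $\mathfrak w_{2m+2}$ are arbitrary.

Let $\Pi$ be the quotient of $L$ by this family. It is free. The projection $L\to\Pi$ factors through $pg$, so it extends over $L'$. By Proposition 5.2(4) it extends further to a map $\kappa:\pi_{2m+3}(QA)^e\to\Pi$. By (7), $A(\kappa)$ is an $(m+1)$-stage killing the chosen generators.

Start with $k$ and take the limit. Its underlying algebra is the required generator quotient. ∎

## 6. Proof of Theorem C

Take $R=MU_{\mathbb R}$. Every $\mathbb E_3$-$MU$-algebra form of $BP\langle n\rangle$ is a generator quotient [HW, Lemma 2.0.5], so Theorem A applies.

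**(1)** Since $V$ contains a trivial summand, $A$ is an $\mathbb E_1$-algebra in $C_2$-spectra. Fixed points are lax symmetric monoidal.

**(2)** The norm of the restriction of $v_n\in\pi_{*\rho}R$ is $\pm v_n^2$, by strong evenness. Hence $R[v_n^{-1}]$ is a $C_2$-$\mathbb E_\infty$-$R$-algebra [HH]. So $E=A\otimes_RR[v_n^{-1}]$ is a strongly even $\mathbb E_V$-$R$-algebra. We first show that
$$[\Sigma^{2\sigma}E\otimes E,\ E]^{C_2}=0. \tag{9}$$

The ring $E_*=\pi_*E^e$ is Landweber exact. By the Real Landweber theorem [HM, Theorem 3.6], the source of
$$\pi_\star(R\otimes X)\otimes_{MU_*}E_*\longrightarrow\pi_\star(E\otimes X)$$
is a homology theory in $X$. This map is bijective for $X=C_{2+}$. For $X=S^0$ it is bijective in degrees $*\rho$ and $*\rho-1$, and hence in all degrees by (1) and the five lemma. So it is always bijective.

If $M$ is an $R$-module, then $R\otimes M$ is a sum of shifts $\Sigma^{j\rho}M$. It follows that $E\otimes M$ is strongly even whenever $M$ is. In particular $E^{\otimes3}$ is strongly even.

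Its underlying homotopy $E_*E\otimes_{E_*}E_*E$ is a countably presented flat $E_*$-module. By Lazard's theorem it is a sequential colimit of finitely generated free modules, so it has a free resolution of length one. By Lemma 2.1 this resolution is realized by a cofibre sequence of $E$-modules
$$F_1\to F_0\to E^{\otimes3},$$
where each $F_i$ is a sum of modules $\Sigma^{j\rho}E$.

The group in (9) is $[\Sigma^{2\sigma}E^{\otimes3},E]_E$. It lies in an exact sequence between $[\Sigma^{2\sigma+1}F_1,E]_E$ and $[\Sigma^{2\sigma}F_0,E]_E$. Since $2\sigma=2\rho-2$, these are products of groups $\pi_{j\rho-1}E$ and $\pi_{j\rho-2}E$, which vanish. This proves (9).

The $C_2$-space of binary operations of $\mathbb E_V$ is $S(V)\cong S^{2\sigma}$. Its two fixed points give the product $\mu$ and its opposite. Hence $\mu-\mu^{\mathrm{op}}$ factors as
$$E\otimes E\xrightarrow{a_\sigma^2}\Sigma^{2\sigma}E\otimes E\to E,$$
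and it vanishes by (9).

**(3)** The algebra $M=\mathrm{THR}(A/R)$ is the realization of the subdivided dihedral bar construction
$$[q]\mapsto A\otimes_R\mathrm{Nm}_R(A^e)^{\otimes q}\otimes_RA .$$
Applying $A\to k$ to the first factor identifies $k\otimes_AM$ with the module $T$ of (8), compatibly with products.

Suppose we have an $A$-module map $P\to M$, with $P$ a sum of shifts $\Sigma^{i\rho}A$, whose base change is the inclusion of the summands of $T$ with $i<j$. By Lemma 2.2 its cofibre is $\ge j\rho$, and the next summands of $T$ lift to this cofibre. They lift further to $M$, because $\pi_{j\rho-1}P=0$. By induction $M$ is a sum of modules $\Sigma^{j\rho}A$.

Thus $\pi_{*\rho}M=\pi_{2*}M^e$ is a commutative algebra, free as a module over $\pi_*A^e$. Its base change to $\mathbb Z$ is the polynomial ring $\pi_*T^e$. Lifts of the generators of that ring are polynomial generators. ∎

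## 7. Proof of Theorem D

Let $|G|=2r$, let $\gamma$ generate $G$, and let $R=MU_{\mathbb R}^{\otimes r}$ be the restriction to $C_2$ of $MU^{((G))}=N_{C_2}^GMU_{\mathbb R}$. The group $G$ acts on $R^e$ by $\mathbb E_\infty$-maps.

Let $\eta:MU\to R^e$ be the first factor, and $F$ the formal group law it classifies. Let
$$\psi(z)=z+\sum_{d\ge1}b_dz^{d+1}$$
be the canonical strict isomorphism $F\to\gamma F$, and put $t_j=b_{2^j-1}$. We recall from [HHR, §§5, 11] and [BHSZ] that
$$R_*=MU_*[\gamma^ib_d:\ d\ge1,\ 0\le i\le r-2],\qquad \gamma^{r-1}\psi\circ\cdots\circ\gamma\psi\circ\psi=-[-1]_F. \tag{10}$$

Choose polynomial generators $u_d\in MU_{2d}$. Reading (10) modulo decomposables shows that $\mathfrak q_{2d}$ is free of rank one over $\mathbb F_2[G/C_2]$. A generator is $t_j$ if $d=2^j-1$, and $\eta(u_d)$ otherwise. The map $\varphi$ is equivariant and injective, hence bijective. It therefore takes module generators to module generators.

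### The ring structure

For $d\notin\{1,3,\dots,2^m-1\}$ define $w_d\in\mathfrak q_{2d}$ by
$$w_d=\eta(u_d)\ \ (d\text{ even}),\qquad w_{2^{m+1}-1}=t_{m+1},\qquad w_{2d+1}=\varphi(w_d).$$
Theorems B and A give an $\mathbb E_V$-$R$-algebra $A=R/(x_d)$ with $x_d$ lifting $w_d$. We may prescribe $x_d=\eta(u_d)$ for even $d$, and $x_{2^{m+1}-1}=t_{m+1}$. Define
$$BP^{((G))}\langle m\rangle=MU^{((G))}\otimes_{N_{C_2}^GR}N_{C_2}^GA .$$

The relative norm is symmetric monoidal, so this is an $\mathbb E_1$-$MU^{((G))}$-algebra. The relative norm also preserves sifted colimits, so the underlying module is the quotient $MU^{((G))}/(G\cdot x_d)$ of [HHR, §2.4].

Its underlying spectrum $B$ is the tensor product over $R^e$ of the $r$ conjugates of $A^e$. In particular $B$ is an $\mathbb E_3$-$R^e$-algebra. Let $\mathfrak a\subset R_*$ be generated by all conjugates of the $x_d$. Then
$$\pi_*B=R_*/\mathfrak a=\mathbb Z[\gamma^it_j:\ 0\le i<r,\ 1\le j\le m],$$
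a polynomial ring on $h=rm$ generators.

### The height

Most of the $x_d$ were chosen inexplicitly. We control them with a power operation, in the spirit of [Str].

Let $\mathrm{hur}:R_*\to H_*(R^e;\mathbb F_2)$ be the Hurewicz map, let $\mathfrak b$ be the ideal generated by $\mathrm{hur}(\mathfrak a)$, and put $I_\infty=(2,v_1,v_2,\dots)$. The ring $H_*(R^e;\mathbb F_2)$ is polynomial over $R_*/I_\infty$. Hence
$$\mathrm{hur}^{-1}(\mathfrak b)=\mathfrak a+I_\infty .$$
Write $\mathsf Q_2u=\mathsf Q^{|u|+2}u$ for the Dyer–Lashof operation.

**Step 1: $\mathfrak b$ is closed under $\mathsf Q_2$.**

Let $x\in\mathfrak a$ have degree $2d$. By the Thom isomorphism, the quadratic part of the free $\mathbb E_3$-$MU$-algebra on $S^{2d}$ is $\Sigma^{4d}MU\otimes\mathbb{RP}^2_+$. Its mod 2 homotopy has a class of degree $4d+2$ detected on the top cell.

Evaluating this class on $x$ gives $y\in R_{4d+2}/2$ with
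$$\mathrm{hur}(y)=\mathsf Q_2\mathrm{hur}(x)+c\cdot\mathrm{hur}(x)^2$$
for some $c$ of degree 2. By naturality $y$ vanishes in $\pi_*B/2$. So $\mathsf Q_2\mathrm{hur}(x)\in\mathfrak b$. Since the homology is even, the Cartan formula gives Step 1.

**Step 2: $\gamma^i\eta(MU_{>0})\subset\mathfrak a+I_\infty$ for all $i$.**

Let $\mathfrak n$ be the kernel of the map from $H_*(MU;\mathbb F_2)$ to the dual Steenrod algebra. It contains $\mathrm{hur}(MU_{>0})$ and is closed under $\mathsf Q_2$. The quotient by it is $\mathbb F_2[\zeta_1^2,\zeta_2^2,\dots]$.

By Kochman [Ko], $\mathsf Q_2$ takes an indecomposable of $H_{2d}MU$ to an indecomposable of $H_{4d+2}MU$. Thus the iterates $\mathsf Q_2^a\mathrm{hur}(u_d)$, for $d$ even and $a\ge0$, supply an indecomposable in every degree $2d'$ with $d'+1$ not a power of 2. By a dimension count they generate $\mathfrak n$.

By Step 1, $\eta(\mathfrak n)\subset\mathfrak b$. Since $\mathfrak b$ is $G$-invariant, Step 2 follows.

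**Step 3: $\gamma^it_j\in\mathfrak a+I_\infty$ for $j>m$.**

Map each factor $MU$ to $H\mathbb F_2$, and multiply the homology factor into the first or second of these factors. This gives
$$\theta:H_*(R^e;\mathbb F_2)\to\pi_*(H\mathbb F_2^{\otimes r}),$$
which commutes with $\mathsf Q_2$ for the corresponding $H\mathbb F_2$-algebra structure. The maps $\theta$ and $\theta\circ\mathrm{hur}$ have the same image, namely the ring classifying $r-1$ strict automorphisms of the additive formal group law. The kernel of $\theta\circ\mathrm{hur}$ is generated by 2 and the $\gamma^i\eta(MU_{>0})$.

Interchanging the first two factors conjugates the dual Steenrod algebra. So one of the two choices of $\theta$ satisfies $\theta\,\mathrm{hur}(t_j)=\zeta_j^2$. Steinberger's formula $\mathsf Q_1\zeta_j=\zeta_{j+1}$ [BMMS, III.2] gives $\mathsf Q_2\zeta_j^2=\zeta_{j+1}^2$.

Since $t_{m+1}\in\mathfrak a$, Step 1 yields
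$$\theta\,\mathrm{hur}(t_j)\in\theta(\mathfrak b)=\theta\,\mathrm{hur}(\mathfrak a)\qquad(j>m).$$
Step 2 and $G$-invariance now give Step 3.

**Step 4: finiteness.**

Put $I=(2,v_1,\dots,v_h)$. It agrees with $I_\infty$ in degrees $\le2(2^h-1)$. Consider any ring map from $R_*/(\mathfrak a+I)$ to a field.

By Step 2, each $\gamma^iF$ becomes additive modulo terms of degree above $2^h$. Hence each $\gamma^i\psi$ is additive modulo $z^{2^h+1}$. By Step 3 it is congruent to an additive polynomial $p_i$ of degree at most $2^m$.

By (10), $p_{r-1}\circ\cdots\circ p_0\equiv z$ modulo $z^{2^h+1}$. This composite has degree at most $2^{rm}=2^h$, so it equals $z$. Therefore every $p_i$ has degree one, and all $\gamma^it_j$ with $j\le m$ map to zero.

It follows that these generators are nilpotent in $\pi_*B/I$, so this ring is finite. The elements $v_1,\dots,v_h$ are then a homogeneous system of parameters in the $h$-variable polynomial ring $\pi_*B/2$. Such a system is a regular sequence. ∎

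For the standard generators, the corresponding finiteness and regularity statement is due to Carrick and Hill [CH, §3].
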